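\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eproof}{{\mbox{\ }~\hfill\mbox{\large $\Box$}\par\vskip 10pt}}
\newcommand{\pf}{\noindent{\bf Proof}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\D}{\mathcal{D}}

\title{Strong unique continuation from one point for anomalous slow diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an anomalous diffusion equation with Caputo time derivative of order $0<\alpha<1$ and no boundary condition. If $1/\alpha$ is not an integer, a solution which vanishes to infinite order at one point of space-time is shown to be zero in the whole past. This holds for zero initial value and lower order coefficients of Gevrey order $s<3$ in time, and also for arbitrary initial value and nonsmooth time independent coefficients. The statement is false whenever $1/\alpha$ is an integer, and it is false for every $s>3$. The proof combines Carleman estimates with a Carlson type theorem in the order of differentiation.
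\end{abstract}

\section{Introduction}\label{sec1}

This paper deals with the SUCP (strong unique continuation property) of solutions of anomalous diffusion equations at a single point of space-time. Let $0<\alpha<1$, let $\Omega\subset\R^n$ be a connected open set, and consider
\begin{equation}\label{1.1}
\begin{cases}
\partial_t^\alpha\big(u-H(t)u_0(x)\big)-\nabla\cdot(a(x)\nabla u)=b(t,x)\cdot\nabla u+c(t,x)u,\\
u(t,x)=0\quad(t<0)
\end{cases}
\end{equation}
in $(-\infty,T)\times\Omega$. Here $H$ is the Heaviside function and $\partial_t^\lambda g=Y_{-\lambda}*g$, where $Y_\lambda=t_+^{\lambda-1}/\Gamma(\lambda)$, $\lambda\in\mathbf C$, is the usual family of distributions with $Y_\lambda*Y_\mu=Y_{\lambda+\mu}$. Thus the first term in \eqref{1.1} is the Caputo derivative of a function with initial value $u_0$. We always assume that $a$ is a real symmetric matrix which is bounded, uniformly positive definite and Lipschitz, and that $b,c$ are bounded and complex valued. A solution is a function $u\in L^2(0,T;H^1_{loc}(\Omega))$ which satisfies \eqref{1.1} in the sense of distributions, with $u_0\in L^2_{loc}(\Omega)$. No boundary condition is imposed.

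\medskip

Equation \eqref{1.1} describes particles whose mean square displacement grows like $t^\alpha$, as in porous and disordered media (see \cite{MK}). Its control problems and inverse problems lead to the question of how little information determines a solution.

UCP (unique continuation property) from an open set was obtained for $\alpha=1/2$ in \cite{XCY}, \cite{CLN}. Lin and Nakamura \cite{LN} treated every $0<\alpha<1$ and every $n$, for $a=I$ and $u_0=0$. They considered multi-term equations with time dependent principal part in \cite{LN2}, and strong solutions without initial condition, for smooth coefficients, in \cite{LN3}. For weak solutions with unknown $u_0$ and time independent coefficients, UCP is known under a homogeneous boundary condition (\cite{JLLY}) and, without it, for $n=1$ (\cite{LY}, \cite{LLY}). It is also known that a function which vanishes on an interval together with its fractional derivative vanishes at all earlier times (\cite{KJ}; see also \cite{JK}). All these results need data on an open set or on a time interval.

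For second order elliptic equations, vanishing of infinite order at one point is enough. For parabolic equations, such vanishing at $(t_0,x_0)$ gives $u(t_0,\cdot)=0$ (\cite{AV}), but it does not force $u$ to be zero at earlier times (\cite{Jones}). For $(\partial_t-\Delta)^\alpha$, which is nonlocal in all variables, a backward SUCP was proved in \cite{BG} through an extension problem. We know of no such result for \eqref{1.1}. Our aim is to decide when one point determines the past of a solution of \eqref{1.1}. The answer depends on the arithmetic of $\alpha$.

The idea is to regard $\partial_t^zu(t_0,x_0)$ as an entire function of the order $z$. Infinite order vanishing gives zeros at $z=0,1,2,\dots$. In the model case $\partial_t^\alpha u=\Delta u$, the equation then gives zeros at all $z=j+k\alpha$ with integers $j,k\ge0$. If $\alpha=p/q$ in lowest terms, these have density $q$. On the other hand, solutions are of Gevrey order $2/\alpha$ in time, which limits the density of the zeros. The two facts are compatible only when $p=1$.

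To state the results, let $B_r(x_0)$ be the ball with center $x_0$ and radius $r$. We say that $u$ is \emph{flat} at $(t_0,x_0)\in(0,T]\times\Omega$ if
$$\int_{t_0-r}^{t_0}\int_{B_r(x_0)}|u|^2\,dxdt=O(r^N)\quad(r\to0)\quad\mbox{for every }N.$$
For a smooth $u$ this means that the Taylor series at $(t_0,x_0)$ is zero. For $s\ge1$, a compact interval $I$ and a Banach space $X$, let $G^s(I;X)$ be the Gevrey class of smooth $g:I\to X$ with $\|g^{(j)}(t)\|_X\le C^{j+1}j!^s$ for some $C$. For a ball $B$ we put
$$\mathcal G^s(I\times B)=\bigcap_{m\ge0}G^s(I;C^m(\overline B)).$$

\begin{theorem}\label{thm1.1}
Let $1/\alpha\notin\N$, $u_0=0$ and $a\in C^\infty(\Omega)$. Assume that $b,c\in\mathcal G^s([0,t_0]\times B)$ for some $s<3$ and some ball $B$ centered at $x_0$. If a solution $u$ of \eqref{1.1} is flat at $(t_0,x_0)$, then $u=0$ in $(0,t_0)\times\Omega$.
\end{theorem}

When the coefficients do not depend on time, we need neither smoothness nor any knowledge of the initial value.

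\begin{theorem}\label{thm1.2}
Let $1/\alpha\notin\N$, let $a$ be Lipschitz and let $b,c\in L^\infty(\Omega)$ be independent of $t$. If a solution $u$ of \eqref{1.1} is flat at $(t_0,x_0)$, then $u_0=0$ in $\Omega$ and $u=0$ in $(0,t_0)\times\Omega$.
\end{theorem}

Nothing can be concluded for $t>t_0$, since a solution can be excited from the boundary at a later time. The condition on $\alpha$ cannot be removed, and the number $3$ cannot be increased.

\begin{theorem}\label{thm1.3}
{\rm(i)} Let $1/\alpha\in\N$. Then $\partial_t^\alpha u=\Delta u$ has a solution $u\in C^\infty(\R^{1+n})$ which is zero for $t\le0$, is flat at every point of $\{t=1\}$, and is not identically zero for $t<1$.

{\rm(ii)} Let $0<\alpha<1$, $s>3$ and $n\ge2$. Then there are $T>0$, a ball $B$ centered at $0$, coefficients $b,c\in\mathcal G^s([0,T]\times B)$ and a smooth solution $u$ of \eqref{1.1} in $\Omega=B$, with $a=I$ and $u_0=0$, such that $u$ is flat at $(T,0)$ and $u(t,0)\ne0$ for $0<t<T$. If $n\ge3$, then $b,c,u$ can be taken real.
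\end{theorem}

We do not decide the endpoint case $s=3$. Theorem \ref{thm1.1} also describes nodal sets.

\begin{corollary}\label{cor1.4}
Let $\alpha,a,u_0$ be as in Theorem \ref{thm1.1}, and let $b,c\in\mathcal G^s([0,T]\times B)$ with $s<3$ for every ball $B\Subset\Omega$. For a solution $u$, let $t_*$ be the largest time up to which $u$ is identically zero. Then the zeros of $u$ in $(t_*,T)\times\Omega$ lie in countably many smooth hypersurfaces. In particular they form a set of Hausdorff dimension at most $n$.
\end{corollary}

The paper is arranged as follows. Section \ref{sec2} contains the uniqueness theorem for functions of time on which the proofs rest. Gevrey regularity of solutions is shown in Section \ref{sec3}, and the Carleman estimates are given in Section \ref{sec4}. The three theorems are proved in Sections \ref{sec5}, \ref{sec6} and \ref{sec7}.

\section{Mellin transform and uniqueness in time}\label{sec2}

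After discarding the times $t>t_0$ and using the variables $t/t_0$ and $t_0^{-\alpha/2}(x-x_0)$, we may assume in Sections \ref{sec2}--\ref{sec6} that $t_0=T=1$ and $x_0=0$. We write $B_r=B_r(0)$.

We begin with a variant of Carlson's theorem. Exact zeros are required on only one arithmetic progression, which will allow time dependent coefficients. We use Watson's lemma (see \cite{Balser}): if $f$ is holomorphic in $\{0<|\zeta|<1,\ |\arg\zeta|<\Theta\}$ on the Riemann surface of the logarithm, $|f(\zeta)|\le C^{N+1}N!^d|\zeta|^N$ for all $N$, and $0<\pi d<2\Theta$, then $f=0$.

\begin{lemma}\label{lem2.1}
Let $\theta_1,\dots,\theta_K>0$ be distinct modulo $1$, and let $0<\mu<2K$, $0\le\nu<2$. Let $F$ be holomorphic for $\Re z>0$ and satisfy, for some $C$ and $L$,
\begin{equation}\label{2.1}
|F(\xi+i\eta)|\le C^\xi\xi^{\mu\xi}(1+|\eta|)^L\quad(\xi\ge1).
\end{equation}
If $F(j+\theta_1)=0$ and $|F(j+\theta_k)|\le C^jj^{\nu j}$ for all $j\in\N$ and $2\le k\le K$, then $F=0$.
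\end{lemma}

\pf. Fix $\lambda\in(\nu,2)$. By increasing $\mu$ we may assume $\mu>\lambda$. Choose $\Theta$ with
$$\max\{\pi(K-1),\ \pi(\mu-\lambda)/2\}<\Theta<\pi(K-\lambda/2),$$
and choose $\xi_0>1+\max\theta_k$ which is not congruent to any $\theta_k$ modulo $1$. For integers $N\ge0$ and $|\arg\zeta|\le\Theta$ put
$$I_N(\zeta)=\frac1{2\pi i}\int_{\Re z=\xi_0+N}\frac{F(z)\,\zeta^z}{\Gamma(1+\lambda z)\prod_{k=1}^K\sin\pi(z-\theta_k)}\,dz.$$
On these lines each sine has modulus $\gtrsim e^{\pi|\eta|}$, and Stirling's formula gives $|\Gamma(1+\lambda z)|^{-1}\le C^\xi\xi^{-\lambda\xi}e^{\pi\lambda|\eta|/2}$. Hence the integrand decays exponentially in $\eta$, and
\begin{equation}\label{2.2}
|I_N(\zeta)|\le C^{N+1}N!^{\mu-\lambda}|\zeta|^{\xi_0+N}.
\end{equation}
By the residue theorem,
$$I_0(\zeta)-I_N(\zeta)=\sum_{\xi_0<j+\theta_k<\xi_0+N}c_{jk}\zeta^{j+\theta_k},\qquad c_{j1}=0,\quad|c_{jk}|\le C^jj^{(\nu-\lambda)j}.$$
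So $E_k(\zeta)=\sum_{j>\xi_0-\theta_k}c_{jk}\zeta^j$ is entire. For $|\zeta|\le1$ the function $I_0-\sum_k\zeta^{\theta_k}E_k$ obeys the bound \eqref{2.2} for every $N$. By Watson's lemma and analytic continuation,
$$I_0(\zeta)=\sum_{k=2}^K\zeta^{\theta_k}E_k(\zeta)\qquad(|\arg\zeta|<\Theta).$$

Suppose $K\ge2$. Since $\Theta>\pi(K-1)$, every nonzero complex number has a lift $\zeta$ such that $e^{2\pi il}\zeta$ lies in this sector for $0\le l\le K-2$. By \eqref{2.2} with $N=0$,
$$\Big|\sum_{k=2}^Ke^{2\pi il\theta_k}\zeta^{\theta_k}E_k(\zeta)\Big|\lesssim|\zeta|^{\xi_0}\qquad(0\le l\le K-2).$$
The Vandermonde matrix $(e^{2\pi il\theta_k})$ is invertible, so $|E_k(\zeta)|\lesssim|\zeta|^{\xi_0-\theta_k}$ in the whole plane. As $E_k$ contains only powers $j>\xi_0-\theta_k$, Cauchy's inequalities give $E_k=0$.

Thus $I_0=0$ for every $K\ge1$. For $\zeta>0$, $\zeta^{-\xi_0}I_0(\zeta)$ is a Fourier transform in the variable $\log\zeta$. Hence $F$ vanishes on $\Re z=\xi_0$, and so everywhere.
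\eproof

\begin{proposition}\label{prop2.2}
Let $1/\alpha\notin\N$, $1\le s<3$ and $\sigma=\max\{s,2/\alpha\}$. Let $\mathcal V$ be a set of distributions on $(-\infty,1)$ supported in $[0,1)$. Assume that every $g\in\mathcal V$ has the following properties.

{\rm(a)} $g$ is of class $G^\sigma$ on $[1/2,1]$, and $g^{(j)}(1)=0$ for all $j\ge0$.

{\rm(b)} $\partial_t^\alpha g=c_gY_{1-\alpha}+h$, where $c_g\in\mathbf C$ and $h$ is a finite sum of products $V\tilde g$ with $V\in G^s([0,1])$ and $\tilde g\in\mathcal V$.

\noindent Then every $g\in\mathcal V$ is zero.
\end{proposition}

\pf. By (a), the Mellin transform
$$M_g(z)=\langle g,(1-t)^{-z-1}\rangle$$
is entire. Use a cutoff to split $g$ into a distribution with compact support in $[0,1)$ and a function supported in $[1/2,1]$. For $z=\xi+i\eta$ with $\xi\ge1$, the first part contributes at most $C^\xi(1+|\eta|)^L$. For the second part we use Taylor's estimate $|g(t)|\le C^{N+1}N!^{\sigma-1}(1-t)^N$ with $N=\lceil\xi+1\rceil$. It follows that
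$$F_g(z)=M_g(z)+c_g/z$$
satisfies \eqref{2.1} with $\mu=\sigma-1$.

For $\Re z$ large and negative, convolve the equation in (b) with $Y_{-z}$ and let $t\to1$. This gives
$$\frac{M_g(z+\alpha)}{\Gamma(-z-\alpha)}=\frac{c_g}{\Gamma(1-z-\alpha)}+\frac{M_h(z)}{\Gamma(-z)}.$$
By analytic continuation and the reflection formula,
\begin{equation}\label{2.3}
F_g(z+\alpha)=\frac{\Gamma(1+z)}{\Gamma(1+z+\alpha)}\,\frac{\sin\pi z}{\sin\pi(z+\alpha)}\,M_h(z).
\end{equation}
In particular $F_g(j+\alpha)=0$ for all integers $j\ge0$.

If $\alpha$ is irrational, let $K>\sigma$ be any integer. If $\alpha=p/q$ in lowest terms, let $K=q-1$. In this case $p\ge2$, so $q\ge3$ and $\sigma\le q$. In both cases $2K>\sigma-1$, and $\alpha,2\alpha,\dots,K\alpha$ are nonintegers which are distinct modulo $1$. We claim that for $1\le k\le K$ and every $g\in\mathcal V$ there is $C$ with
\begin{equation}\label{2.4}
|M_g(j+k\alpha)|\le C^{j+1}j!^{s-1}\qquad(j\ge0).
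\end{equation}

First we note that if $g$ satisfies \eqref{2.4}, then so does $Vg$ for $V\in G^s([0,1])$. The part of $g$ supported away from $t=1$ contributes at most $C^{j+1}$ to both transforms, so we may assume that $g$ is a bounded function. Write $V=\sum_{i<j}v_i(1-t)^i+R_j$, where $|v_i|\le C^{i+1}i!^{s-1}$ and $|R_j|\le C^{j+1}j!^{s-1}(1-t)^j$. Then
$$|M_{Vg}(j+k\alpha)|\le\sum_{i<j}|v_i|\,|M_g(j-i+k\alpha)|+C^{j+1}j!^{s-1}\int_0^1\frac{|g(t)|\,dt}{(1-t)^{1+k\alpha}},$$
and $i!(j-i)!\le j!$ gives the assertion.

Now \eqref{2.4} holds for $k=1$, because $F_g(j+\alpha)=0$. Suppose it holds for some $k<K$ and all members of $\mathcal V$. Then it holds for $h$. The factor in front of $M_h$ in \eqref{2.3} is bounded along $z=j+k\alpha$, since $(k+1)\alpha$ is not an integer. This gives \eqref{2.4} for $k+1$ and proves the claim.

Lemma \ref{lem2.1} with $\theta_k=k\alpha$ and $\nu=s-1$ yields $F_g=0$. Since $M_g$ is entire, $c_g=0$ and $M_g=0$. So the zero extension of $g$ is a compactly supported distribution which annihilates all polynomials. Hence $g=0$.
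\eproof

\section{Gevrey estimates}\label{sec3}

Let $G_0^\sigma(X)$ denote the functions in $G^\sigma([0,1];X)$ whose zero extension to $t<0$ is smooth. The operator $\partial_t^\alpha=Y_{1-\alpha}*\partial_t$ maps this class into itself. The following is the analogue of the Gevrey $2$ regularity in time of caloric functions.

\begin{lemma}\label{lem3.1}
Let $\sigma\ge2/\alpha$ and $b,c\in G^\sigma([0,1];L^\infty(B_{2R}))$. Let $u\in L^2(0,1;H^1(B_{2R}))$ solve \eqref{1.1} in $B_{2R}$ with $u_0=0$. Then $u\in G_0^\sigma(H^1(B_R))$, and
\begin{equation}\label{3.1}
\|\partial_t^ju(t)\|_{H^1(B_R)}\le C_uC_0^jj!^\sigma\qquad(t\le1,\ j\ge0).
\end{equation}
If $b,c$ are independent of $t$, then $C_0$ depends only on $n,\alpha,\sigma,R$ and the bounds for the coefficients.
\end{lemma}

\pf. Since $\sigma>1$, we can extend $b,c$ to compactly supported $G^\sigma$ functions of $t\in\R$ by the Gevrey version of Borel's theorem (see \cite{Balser}). In the time independent case a fixed cutoff does this. Denoting the Fourier transform in $t$ by a hat, we have for some $\epsilon_0>0$
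\begin{equation}\label{3.2}
\int e^{\epsilon_0|\tau|^{1/\sigma}}\big(\|\hat b(\tau)\|_{L^\infty}+\|\hat c(\tau)\|_{L^\infty}\big)d\tau<\infty.
\end{equation}
Take $\chi\in C_0^\infty(B_{2R})$ with $\chi=1$ on $B_{3R/2}$, and take $\gamma\ge1$. For $t<1$ the function $v=e^{-\gamma t}\chi u$ solves
\begin{equation}\label{3.3}
(\gamma+\partial_t)^\alpha v-\nabla\cdot(a\nabla v)=b\cdot\nabla v+cv+f,
\end{equation}
where $f\in L^2$ vanishes for $|x|<3R/2$. Extend $f$ by zero to $t>1$. We have
\begin{equation}\label{3.4}
\Re p^\alpha\ge\cos(\pi\alpha/2)|p|^\alpha\qquad(\Re p\ge0).
\end{equation}
Hence the operator on the left of \eqref{3.3}, with the Dirichlet condition, has an inverse from $L^2(\R;L^2(B_{2R}))$ to $L^2(\R;H_0^1(B_{2R}))$ of norm $O(\gamma^{-\alpha/2})$. This inverse is causal by the Paley--Wiener theorem. For large $\gamma$, the contraction principle solves \eqref{3.3} uniquely, both on $\R$ and on $(-\infty,1)$. So $v$ extends to a solution on $\R$.

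Let $0\le\psi(x)\le1$ be smooth, equal to $1$ on $B_R$ and supported in $B_{3R/2}$. For $\epsilon\le\epsilon_0$ and $N\ge1$ put
$$E(\tau,x)=\exp\big(\epsilon\psi(x)\min\{|\tau|^{1/\sigma},N\}\big).$$
Then $E\hat f=\hat f$ and $|\nabla E|\lesssim\epsilon|\gamma+i\tau|^{\alpha/2}E$. Moreover $E(\tau,x)\le E(\tau',x)e^{\epsilon_0|\tau-\tau'|^{1/\sigma}}$. So \eqref{3.2} and Young's inequality give $\|E\,\widehat{b\cdot\nabla v}\|\lesssim\|E\nabla\hat v\|$ and $\|E\,\widehat{cv}\|\lesssim\|E\hat v\|$ in $L^2(d\tau dx)$.

Put $J=\||\gamma+i\tau|^{\alpha/2}E\hat v\|+\|E\nabla\hat v\|$, which is finite. Test the Fourier transform of \eqref{3.3} with $E^2\hat v$ and take the real part. By \eqref{3.4},
$$J^2\lesssim(\epsilon+\gamma^{-\alpha/2})J^2+\|f\|J$$
with a constant independent of $\epsilon,\gamma,N$. Fix $\epsilon$ small and $\gamma$ large, and let $N\to\infty$. We obtain
$$\int e^{2\epsilon|\tau|^{1/\sigma}}\|\hat v(\tau)\|^2_{H^1(B_R)}\,d\tau<\infty.$$
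Since $u=e^{\gamma t}v$ in $(-\infty,1)\times B_R$, this proves the lemma.
\eproof

\section{Carleman estimates}\label{sec4}

The first estimate is for smooth $a$. We use geodesic normal coordinates for the metric $a^{-1}$, centered at a point of $\Omega$, and write $\Delta_a$ for $\nabla\cdot a\nabla$ in these coordinates. Put $\rho(x)=|x|e^{-|x|}$. The weight and the commutator argument are classical (compare \cite{EV}). What we need is uniformity in the parameter $z$.

\begin{lemma}\label{lem4.1}
There are $R_1\in(0,1/2]$ and $\beta_1$, locally uniform with respect to the center, such that
\begin{equation}\label{4.1}
\int\rho^{-2\beta}\big(\beta^3|x|^{-1}|v|^2+\beta|x||\nabla v|^2\big)dx\lesssim\int\rho^{-2\beta}|x|^2|(z-\Delta_a)v|^2dx
\end{equation}
for $\beta\ge\beta_1$, $\Re z\ge0$ and $v\in H^2$ with compact support in $B_{R_1}\setminus\{0\}$. The constant is independent of $\beta$ and $z$.
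\end{lemma}

\pf. Let $x=e^{-y}\omega$ with $|\omega|=1$. We may change $\Delta_a$ by a first order operator with bounded coefficients, since this is absorbed by the left side of \eqref{4.1}. After such a change,
$$|x|^{(n+2)/2}\Delta_a|x|^{-(n-2)/2}=\partial_y^2-\Lambda(y),\qquad\Lambda=-{\rm div}_\omega(G\nabla_\omega)+\tfrac{(n-2)^2}{4},$$
where $G(y,\omega)$ is symmetric and $|G-I|+|\partial_yG|\lesssim e^{-2y}$.

We have $\rho^{-\beta}=e^\phi$ with $\phi=\beta(y+e^{-y})$. So $\beta/2\le\phi'\le\beta$ and $\phi''=\phi''''=\beta e^{-y}$. Put $h=e^\phi|x|^{(n-2)/2}v$ and $ze^{-2y}=\lambda+i\mu$, where $\lambda\ge0$. The right side of \eqref{4.1} equals $\|Sh+Qh\|^2$ in $L^2(dyd\omega)$, with
$$Sh=h''+(\phi'^2-\lambda-\Lambda)h,\qquad Qh=-2\phi'h'-\phi''h-i\mu h.$$
Using $\lambda'=-2\lambda$ and $\mu'=-2\mu$, integration by parts gives
\begin{align*}
2\Re(Sh,Qh)={}&\int\big(4\phi''|h'|^2+(4\phi'^2-1)\phi''|h|^2+4\lambda\phi'|h|^2\big)\\
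&-2(\phi'\Lambda'h,h)-4\Re(h',i\mu h).
\end{align*}
For the last term we have, pointwise and for $\beta\ge1$,
$$-4\Re\big(h'\,\overline{i\mu h}\big)=\frac2{\phi'}\Big(\Re\big(Qh\,\overline{i\mu h}\big)+\mu^2|h|^2\Big)\ge-|Qh|^2.$$
Let $J_1=\|Sh\|^2+\int\phi''(|h'|^2+\beta^2|h|^2)$ and $J_2=\int\phi''|\nabla_\omega h|^2$. Since $|(\phi'\Lambda'h,h)|\lesssim R_1J_2$, we get
$$J_1\lesssim\|Sh+Qh\|^2+R_1J_2.$$
Computing $\Re(Sh,\phi''h)$ and using $\lambda\ge0$, we also get $J_2\lesssim J_1$. So $J_1+J_2\lesssim\|Sh+Qh\|^2$ for small $R_1$. In the variable $x$ this is \eqref{4.1}.
\eproof

The second estimate is for the time independent operator
$$A=-\nabla\cdot a\nabla-b\cdot\nabla-c$$
with Lipschitz $a$. Solutions need not have Taylor coefficients now, so we introduce a substitute. Fix $R\le1$ with $\overline{B_R}\subset\Omega$. Let $\mathcal N$ be the space of $f\in L^2(B_R)$ with $\|f\|_{L^2(B_r)}=O(r^N)$ for every $N$. For $m\ge1$ define the Banach space
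$$X_m=\{f:A^jf\in H^2(B_R),\ 0\le j<m\},\qquad\|f\|_{X_m}=\sum_{j<m}\|A^jf\|_{H^2(B_R)}.$$
Let $\mathcal L_m$ be the set of continuous linear functionals on $X_m$ which vanish on $X_m\cap\mathcal N$. We extend each of them linearly to $X_m+\mathcal N$ by giving it the value $0$ on $\mathcal N$.

\begin{lemma}\label{lem4.2}
{\rm(i)} If $f\in X_1\cap\mathcal N$, then $|\nabla f|\in\mathcal N$. If $f\in X_2\cap\mathcal N$, then $Af\in\mathcal N$.

{\rm(ii)} There are $C_1,K_1$, depending only on $n,R$ and the bounds for the coefficients, with the following property. If $K\ge K_1$, $f\in X_{K+2}$ and $\ell(f)=0$ for all $\ell\in\mathcal L_{K+2}$, then
\begin{equation}\label{4.2}
\|f\|_{L^2(B_r)}\le(C_1r)^{2K}\max_{0\le k\le K+1}\frac{\|A^kf\|_{H^1(B_R)}}{(2k)!}\qquad(r\le R/4).
\end{equation}
\end{lemma}

\pf. (i) Let $\chi_r$ be a standard cutoff between $B_r$ and $B_{2r}$. One integration by parts gives each of
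\begin{align*}
\|\chi_r\nabla f\|^2&\lesssim r^{-1}\|f\|_{L^2(B_{2r})}\|f\|_{H^2(B_R)},\\
\|\chi_rAf\|^2&\lesssim r^{-1}\|f\|_{H^1(B_{2r})}\|Af\|_{H^1(B_R)}.
\end{align*}

(ii) We adapt the method used by Vessella \cite{V} for the wave equation. Both sides of \eqref{4.2} are continuous on $X_{K+2}$. By the Hahn--Banach theorem we may therefore assume $f\in\mathcal N$.

Let $\tilde x=(x,x_{n+1})$ and $L=A-\partial_{n+1}^2$. We use the Carleman estimate of \cite{EV} in the form of \cite[Theorem 2.1]{NRT}. It provides a weight $\varrho\simeq|\tilde x|$ such that
\begin{equation}\label{4.3}
\int\big(\beta\varrho^{1-2\beta}|\nabla v|^2+\beta^3\varrho^{-1-2\beta}|v|^2\big)d\tilde x\lesssim\int\varrho^{2-2\beta}|Lv|^2d\tilde x
\end{equation}
for all large $\beta$ and all $v\in H^2$ with compact support in $\{0<|\tilde x|<R\}$. The constants depend only on the quantities listed in (ii). Put
$$v=\sum_{k=0}^K\frac{x_{n+1}^{2k}}{(2k)!}A^kf(x),\qquad\mbox{so that}\qquad Lv=\frac{x_{n+1}^{2K}}{(2K)!}A^{K+1}f.$$
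By (i), $v$ and $\nabla v$ vanish to infinite order at $\tilde x=0$ in the $L^2$ sense. By a limiting argument, \eqref{4.3} with $\beta=2K$ thus applies to $\chi v$, where $\chi\in C_0^\infty(\{|\tilde x|<R\})$ equals $1$ for $|\tilde x|\le R/2$.

Let $M$ be the maximum in \eqref{4.2}. The factor $x_{n+1}^{2K}$ cancels the singularity of the weight, and $[L,\chi]v$ is supported in $|\tilde x|\ge R/2$. Hence the right side of \eqref{4.3} is at most $C^KM^2$, and
$$\int_{|\tilde x|<2r}\big(r|\nabla v|^2+r^{-1}|v|^2\big)d\tilde x\le(Cr)^{4K}M^2.$$
Since $v(x,0)=f(x)$, the trace inequality gives \eqref{4.2}.
\eproof

\section{Proof of Theorem \ref{thm1.1}}\label{sec5}

We first pass from the point $(1,0)$ to the segment $[0,1]\times\{0\}$. Let $\sigma=\max\{s,2/\alpha\}$. By Lemma \ref{lem3.1}, $u\in G_0^\sigma(H^1)$ on a ball centered at $0$. If $u\in G_0^\sigma(H^m)$ on such a ball, then the right side of
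$$\nabla\cdot(a\nabla u)=\partial_t^\alpha u-b\cdot\nabla u-cu$$
is in $G_0^\sigma(H^{m-1})$. Interior elliptic estimates then give $u\in G_0^\sigma(H^{m+1})$ on every smaller ball. Hence $u$ is smooth near the segment, and all members of
$$\mathcal V=\{\partial_x^\gamma u(\cdot,0):\gamma\mbox{ a multi-index}\}$$
are of class $G_0^\sigma$. Flatness at $(1,0)$ gives condition (a) of Proposition \ref{prop2.2}. Differentiating \eqref{1.1} in $x$ gives (b) with $c_g=0$. So all members of $\mathcal V$ vanish, and
\begin{equation}\label{5.1}
\|u\|_{L^2(0,1;H^1(B_r))}=O(r^N)\quad\mbox{for every }N.
\end{equation}

Next we use the coordinates of Lemma \ref{lem4.1}. From now on $b,c$ need only be bounded. Let $R=R_1/3$, and let $\chi\in C_0^\infty(B_{2R})$ equal $1$ on $B_R$. For $0<\delta<1$ put
$$\zeta(t)=\min\{1,(1-t)_+/\delta\},\qquad v=\zeta^\beta\chi u,$$
where $u$ is extended by zero to $t>1$. Marchaud's formula
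\begin{equation}\label{5.2}
\partial_t^\alpha g(t)=\frac1{\Gamma(-\alpha)}\int_{-\infty}^t\frac{g(t')-g(t)}{(t-t')^{1+\alpha}}\,dt'
\end{equation}
shows that the kernel of $[\partial_t^\alpha,\zeta^\beta]$ is a constant times $(\zeta(t')^\beta-\zeta(t)^\beta)(t-t')_+^{-1-\alpha}$. For $t'<t$,
$$0\le\zeta(t')^\beta-\zeta(t)^\beta\le\beta\zeta(t')^{\beta-1}\min\{1,(t-t')/\delta\}.$$
So Young's inequality gives $\|[\partial_t^\alpha,\zeta^\beta]g\|_{L^2(\R)}\le C_\delta\beta\|\zeta^{\beta-1}g\|_{L^2(\R)}$.

The function $v$ satisfies on the whole time axis
$$|(\partial_t^\alpha-\Delta_a)v|\lesssim|\nabla v|+|v|+|[\partial_t^\alpha,\zeta^\beta]\chi u|+f,$$
where $f\in L^2$ is independent of $\beta$ and supported in $R\le|x|\le2R$. Apply \eqref{4.1} to the Fourier transform of $v$ in $t$, with $z=(i\tau)^\alpha$, and integrate in $\tau$. The cutoff needed at $x=0$ can be removed because of \eqref{5.1}. After absorbing the terms with $v$ and $\nabla v$, we obtain with $\rho_R=Re^{-R}$
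\begin{equation}\label{5.3}
\beta^{3/2}\|\rho^{-\beta}v\|\le C_\delta\beta\,\|\rho^{-\beta}|x|\zeta^{\beta-1}\chi u\|+C\rho_R^{-\beta}\|f\|.
\end{equation}

Where $\zeta\ge|x|$ we have $|x|\zeta^{\beta-1}\le\zeta^\beta$, so this part is absorbed for large $\beta$. Where $\zeta<|x|$ we have $\rho^{-\beta}|x|\zeta^{\beta-1}\le e^{\beta|x|}\le\rho_R^{-\beta}$. Hence $\|(\rho_R/\rho)^\beta v\|$ stays bounded as $\beta\to\infty$. It follows that $u=0$ in $(0,1-\delta)\times B_R$, and $\delta$ is arbitrary.

Now \eqref{5.1} holds around every point of $B_R$. The radius $R$ is bounded below when the center varies in a compact subset of $\Omega$. A chain of balls gives $u=0$ in $(0,1)\times\Omega$.
\eproof

\noindent{\bf Proof of Corollary \ref{cor1.4}}. As above, $u$ is smooth. By Theorem \ref{thm1.1}, it has finite order at each zero with $t>t_*$. So each such zero lies in one of the hypersurfaces $\{\partial_{t,x}^\gamma u=0,\ \nabla_{t,x}\partial_{t,x}^\gamma u\ne0\}$.
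\eproof

\section{Proof of Theorem \ref{thm1.2}}\label{sec6}

We use the notation of Lemma \ref{lem4.2} and put $\sigma=2/\alpha$. Let $D=B_{4R}\Subset\Omega$, and let $A_D$ be $A$ with domain $H^2(D)\cap H_0^1(D)$. By Poincar\'e's inequality, $A_D$ is coercive if $R$ is small. Then $A_D^{-m}$, followed by restriction to $B_R$, is bounded from $L^2(D)$ to $X_m$. Put $\varphi_l=A_D^{-l}u_0$.

\medskip
\noindent{\it Step 1. Decomposition of $u$.} Let $y$ be the solution of $\partial_t^\alpha y+A_Dy=Y_{1-\alpha}u_0$ which vanishes for $t<0$. It is given by
$$y(t)=\frac1{2\pi i}\int e^{pt}p^{\alpha-1}(p^\alpha+A_D)^{-1}u_0\,dp\qquad(t>0).$$
The contour passes to the right of $0$ and has asymptotic directions $\arg p=\pm\theta$, where $\pi/2<\theta<\min\{\pi,\pi/(2\alpha)\}$. Coercivity gives $\|y(t)\|_{L^2}\lesssim1$ and $\|y(t)\|_{H^1}\lesssim t^{-\alpha/2}$. Inserting a factor $p^\lambda$ shows that each $\partial_t^\lambda y$ is analytic for $t>0$ with values in $L^2(D)$.

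The function $w=u-y$ has zero initial value in $D$, so it satisfies \eqref{3.1} on $B_{2R}$. Since $A^jw=(-\partial_t^\alpha)^jw$, interior $H^2$ estimates give $w\in G_0^\sigma(X_m)$ for all $m$. Iterating $y=Y_{1-\alpha}\varphi_1-\partial_t^\alpha A_D^{-1}y$, we obtain
\begin{equation}\label{6.1}
u=\sum_{l=1}^m(-1)^{l-1}Y_{1-l\alpha}(t)\varphi_l+U_m,\qquad U_m=(-1)^m\partial_t^{m\alpha}A_D^{-m}y+w.
\end{equation}
Here $U_m$ is a distribution in $t<1$ with values in $X_m$. It is of class $G^\sigma$ on $[1/2,1]$, and $AU_{m+1}=-\partial_t^\alpha U_m$.

\medskip
\noindent{\it Step 2. From the point to the segment.} First,
\begin{equation}\label{6.2}
\partial_t^ju(1,\cdot)\in\mathcal N\qquad(j\ge0).
\end{equation}
Indeed, a polynomial $\Pi$ of degree $N$ with values in a Hilbert space satisfies $\|\Pi^{(j)}(1)\|\le C_Nr^{-j-1/2}\|\Pi\|_{L^2(1-r,1)}$. Apply this in $L^2(B_r)$ to the Taylor polynomial of $u$ at $t=1$, with $N\ge j$. By flatness and Taylor's formula, $\|\partial_t^ju(1)\|_{L^2(B_r)}=O(r^{N-j})$.

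Next we claim that $\varphi_l\in X_m+\mathcal N$ for all $l,m\ge1$. This is clear for $l\ge m$. By \eqref{6.1} and \eqref{6.2},
$$\sum_{l=1}^m(-1)^{l-1}Y_{1-l\alpha}^{(j)}(1)\varphi_l\in X_m+\mathcal N\qquad(j\ge0).$$
Near $t=1$, the functions $Y_{1-l\alpha}$ vanish when $l\alpha\in\N$, and the others are analytic and linearly independent. This proves the claim when $l\alpha\notin\N$. If $l\alpha\in\N$, then $(l+1)\alpha\notin\N$, so we can write $\varphi_{l+1}=f+\tilde f$ with $f\in X_{m+1}$ and $\tilde f\in\mathcal N$. Then $\tilde f\in X_2$, and Lemma \ref{lem4.2}(i) gives $\varphi_l=Af+A\tilde f\in X_m+\mathcal N$.

For $\ell\in\mathcal L_m$ we can therefore define the distribution
$$g_\ell=\sum_{l=1}^m(-1)^{l-1}\ell(\varphi_l)Y_{1-l\alpha}+\ell(U_m).$$
It is of class $G^\sigma$ on $[1/2,1]$, and $g_\ell^{(j)}(1)=\ell(\partial_t^ju(1))=0$. By Lemma \ref{lem4.2}(i), the functional $\ell'=\ell\circ A$ on $X_{m+1}$ belongs to $\mathcal L_{m+1}$. A decomposition $\varphi_{l+1}=f+\tilde f$ as above is now available for every $l\ge1$, and it shows that $\ell'(\varphi_{l+1})=\ell(Af)=\ell(\varphi_l)$. Hence
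$$\partial_t^\alpha g_\ell=\ell'(\varphi_1)Y_{1-\alpha}-g_{\ell'}.$$
Proposition \ref{prop2.2} with $s=1$ applies to the set of all $g_\ell$ and gives
\begin{equation}\label{6.3}
g_\ell=0\quad\mbox{on }(-\infty,1)\qquad(\ell\in\mathcal L_m,\ m\ge1).
\end{equation}

\medskip
\noindent{\it Step 3. Passage to a wave equation.} By \eqref{3.1} and Taylor's formula at $t=0$,
$$\|w(t)\|_{X_m}\le C_{u,m}(2^\sigma C_0)^NN!^{\sigma-1}t^N\qquad(N\ge0).$$
Optimizing in $N$, we find $d>0$, independent of $u$, $m$ and $\ell$, such that
$$\int_0^1e^{-pt}|\ell(w(t))|\,dt=O(e^{-2dp^{\alpha/2}})\qquad(p\to+\infty).$$
The expression for $g_\ell-\ell(w)$ defines a tempered distribution on $\R$ supported in $t\ge0$. Its Laplace transform is $p^{\alpha-1}Z(p^\alpha)$, where
$$Z(z)=\sum_{l=1}^m(-z)^{l-1}\ell(\varphi_l)+(-z)^m\ell\big(A_D^{-m}(z+A_D)^{-1}u_0\big).$$
By \eqref{6.3} this distribution equals $-\ell(w)$ for $t<1$. Its part supported in $t\ge1/2$ contributes $O(e^{-p/3})$ to the transform. So $Z(k^2)=O(e^{-dk})$ as $k\to+\infty$.

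Let $W\in C(\R;L^2(D))$ solve $W''+A_DW=0$ with $W(0)=u_0$ and $W'(0)=0$. It is obtained by applying $A_D$ to the strong solution with data $(\varphi_1,0)$. It is even and grows at most exponentially. The Laplace transform over $\tau>0$ of $\ell(A_D^{-m}W(\tau))$ is
$$k\,\ell\big(A_D^{-m}(k^2+A_D)^{-1}u_0\big)=\sum_{l=1}^m\frac{(-1)^{m-l}\ell(\varphi_l)}{k^{2(m-l)+1}}+O(e^{-dk}).$$
A continuous function of exponential growth whose Laplace transform is $O(e^{-dk})$ vanishes on $(0,d)$. Hence $\ell(A_D^{-m}W(\tau))$ is an even polynomial of degree less than $2m$ on $(-d,d)$.

For $\psi\in C_0^\infty((-d,d))$ put
$$f_\psi=\int\psi W\,d\tau=(-1)^m\int\psi^{(2m)}A_D^{-m}W\,d\tau.$$
We conclude that for all $m$
\begin{equation}\label{6.4}
f_\psi\in X_m,\qquad A_D^mf_\psi=(-1)^mf_{\psi^{(2m)}},\qquad\ell(f_\psi)=0\quad(\ell\in\mathcal L_m).
\end{equation}

\medskip
\noindent{\it Step 4. Conclusion.} We now argue as in Vessella's proof \cite{V} of Lebeau's theorem \cite{Lebeau}, which rests on an idea of Boman \cite{Boman}. Rescale a fixed smooth even probability density so that its support is $|\tau|\le d/(2K+5)$, and let $\psi_K$ be its $(2K+4)$-fold convolution. Then $\psi_K\in C_0^\infty((-d,d))$, and $\|\psi_K^{(j)}\|_{L^1}\le(CK/d)^j$ for $j\le2K+4$. The variance of $\psi_K$ is $O(1/K)$, so $f_{\psi_K}\to u_0$ in $L^2(D)$. For $k\le K+1$,
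$$\frac{\|A^kf_{\psi_K}\|_{H^1(B_R)}}{(2k)!}\le C_u\frac{(CK/d)^{2k+2}}{(2k)!}\le C_u'K^2e^{CK/d}.$$
By \eqref{6.4} we may apply \eqref{4.2} and let $K\to\infty$. This gives $u_0=0$ in a ball $B_{r_1}$, with $r_1$ independent of $u$.

Now repeat Steps 1 and 2 with $R$ replaced by $r_1/8$. This time $y=0$ and $u=w$, so \eqref{6.3} says that $\ell(u(t))=0$ for all $\ell$ and all $t<1$. By \eqref{3.1} with $j=\lceil k\alpha\rceil$,
$$\|A^ku(t)\|_{H^1(B_R)}=\|\partial_t^{k\alpha}u(t)\|_{H^1(B_R)}\le C_uC^k(2k)!,$$
where $C$ is independent of $u$. Letting $K\to\infty$ in \eqref{4.2}, we get $u=0$ in $(0,1)\times B_{r_2}$ for some $r_2\le r_1$.

In particular $u$ is flat at $(1,x)$ for every $x\in B_{r_2}$. The radius $r_2$ is bounded below when the center varies in a compact subset of $\Omega$. A chain of balls completes the proof.
\eproof

\section{Proof of Theorem \ref{thm1.3}}\label{sec7}

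Both examples use a variant of Stieltjes' function with vanishing moments. For $0<\kappa<1/2$ let
$$S_\kappa(\xi)=\Im\exp\big(-e^{i\pi\kappa}\xi^\kappa-e^{-i\pi\kappa}\xi^{-\kappa}\big)\quad(\xi>0),\qquad S_\kappa(\xi)=0\quad(\xi\le0).$$
This function is of class $G^{1+1/\kappa}$. It is a constant multiple of the jump of $\exp(-(-\xi)^\kappa-(-\xi)^{-\kappa})$ across $[0,\infty)$. By Cauchy's theorem and Cauchy's formula,
\begin{equation}\label{7.1}
\int\xi^jS_\kappa(\xi)\,d\xi=0\quad(j\ge0),\qquad\int\frac{S_\kappa(\xi)}{1+\xi}\,d\xi\ne0.
\end{equation}

\medskip
\noindent{\bf Proof of (i)}. Let $\alpha=1/q$. Choose $\kappa<1/2$ and $\epsilon>0$ with
$$\sigma':=1+\epsilon+(q-1)/\kappa<2q.$$
For $1\le k\le q-1$ and $r>0$ put $f_k(r)=r^{k/q-1}S_\kappa(1/r-1)$. This vanishes for $r\ge1$. For $j\ge0$ we have
$$\int f_k\,r^{-1-j-k/q}dr=0,\qquad\int|f_k|\,r^{-1-j}dr\le C^{j+1}j!^{1/\kappa}.$$
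Let $f_0\ne0$ be of class $G^{1+\epsilon}$ and supported in $[1/4,1/2]$. Let $f=f_0\star f_1\star\dots\star f_{q-1}$, where $(h_1\star h_2)(r)=\int_0^\infty h_1(r/\lambda)h_2(\lambda)\,d\lambda/\lambda$. Putting the derivatives on $f_0$, we see that $f$ is of class $G^{\sigma'}$ on $\R$, with support in $[0,1/2]$.

Let $g(t)=f(1-t)$. Then $M_g(z)=\prod_{k=0}^{q-1}\int f_kr^{-z-1}dr$ is not identically zero, but it vanishes at every noninteger $\lambda\in q^{-1}\N$. For such $\lambda$ we have $\partial_t^\lambda g(1)=M_g(\lambda)/\Gamma(-\lambda)=0$. The derivatives of integer order also vanish at $t=1$. Since $\alpha\sigma'<2$, the Tikhonov type series
$$u(t,x)=\sum_{k\ge0}\partial_t^{k\alpha}g(t)\,\frac{x_1^{2k}}{(2k)!}$$
converges in $C^\infty(\R^{1+n})$. It has all the required properties.
\eproof

\noindent{\bf Proof of (ii)}. We use the variable $r=T-t$, and write $\D$ for $\partial_t^\alpha$ in this variable, defined on bounded functions by \eqref{5.2}. Thus $\D f(r)$ depends only on $f$ on $[r,\infty)$. Put $P=\D-\Delta$. Choose $\kappa<\kappa'<1/2$ with
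$$s':=1+1/\kappa'<s_1:=1+1/\kappa<s.$$
A narrow sector means a set $\{0<|r|<\delta,\ |\arg r|<\delta\}$, and $\delta$ denotes small positive constants. We use two elementary facts.

\smallskip
(G1) A function which is holomorphic and $O(\exp(-\delta|r|^{-\kappa}))$ in a narrow sector is of class $G^{s_1}$ and flat at $r=0$, by Cauchy's inequalities. The same holds for $\kappa'$ and $s'$.

(G2) If $f$ is of class $G^{s'}$ and flat at $r=0$, then $|f^{(j)}(r)|\le C^{j+1}j!^{s'}\exp(-\delta r^{-\kappa'})$ by Taylor's formula. So its product with a function which is holomorphic and $O(\exp(C|r|^{-\kappa}))$ in a narrow sector is again of class $G^{s'}$ and flat.

\medskip
\noindent{\it Step 1. An approximate solution with infinite past.} Fix $\theta\in(\pi\kappa,\pi/2)$. In the sector $\Sigma=\{-\delta<\arg r<2\pi+\delta\}$ define
$$\Phi_0(r)=\exp(-e^{i\theta}r^{-\kappa}),\qquad\Phi_{k+1}(r)=\frac{e^{-i\pi\alpha}r^{1-\alpha}}{\Gamma(1-\alpha)}\int_0^1\frac{\Phi_k'(\lambda r)}{(1-\lambda)^\alpha}\,d\lambda.$$
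On each ray, $\Phi_k$ is the fractional derivative of $\Phi_0$ of order $k\alpha$ taken from $r=0$, up to a unimodular factor. All derivatives of $\Phi_0$ are bounded in $\Sigma$, so $\Phi_k$ is bounded by Marchaud's formula. Also, $|r|^{-N}|\Phi_0(r)|$ increases along rays near $0$ for each $N$. Writing $\Phi_k$ as a fractional integral of a derivative of $\Phi_0$, we get
\begin{equation}\label{7.2}
|\Phi_k(r)|\le C_k|r|^{-N_k}|\Phi_0(r)|\qquad(r\in\Sigma,\ |r|\le1).
\end{equation}

Put $\Phi_k^-(r)=\Phi_k(e^{2\pi i}r)$ and $F_k=\Phi_k-e^{-2\pi i\alpha}\Phi_k^-$. Since $|\theta-2\pi\kappa|<\theta$,
\begin{equation}\label{7.3}
|\Phi_0^-(r)|\le\exp(-\delta|r|^{-\kappa})|\Phi_0(r)|\qquad(|\arg r|<\delta).
\end{equation}
For $r>0$ apply Cauchy's theorem to $\Phi_k'(\zeta)(\zeta-r)^{-\alpha}$ in the plane cut along $[0,\infty)$, with $0<\arg(\zeta-r)<2\pi$. This function is $O(|\zeta|^{-1-\alpha})$ at infinity, so
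$$-\int_r^\infty\frac{F_k'(\zeta)}{(\zeta-r)^\alpha}\,d\zeta=e^{-i\pi\alpha}\int_0^r\frac{(\Phi_k-\Phi_k^-)'(\zeta)}{(r-\zeta)^\alpha}\,d\zeta.$$
The left side is $\Gamma(1-\alpha)\D F_k$. Hence
\begin{equation}\label{7.4}
\D F_k=\Phi_{k+1}-e^{2\pi i\alpha}\Phi_{k+1}^-=F_{k+1}-2i\sin(2\pi\alpha)\Phi_{k+1}^-.
\end{equation}

\medskip
\noindent{\it Step 2. Removing the remote past.} Let $e$ be a bounded function supported in $[1,\infty)$. We construct $\tilde e$ of class $G^{s'}$ on $\R$, supported in $[0,1]$, such that $\D(\tilde e-e)$ is flat at $r=0$.

Put $e^\sharp(\xi)=\xi^{\alpha-1}e(1/\xi)\in L^1(0,1)$. By \eqref{7.1}, a constant multiple $Q$ of $S_{\kappa'}(\xi-1)/\xi$ satisfies $\int Q=1$ and $\int\xi^jQ=0$ for $j\ge1$. Define $\tilde e$ by $\tilde e^\sharp=e^\sharp*Q$. Then $\tilde e^\sharp$ and $e^\sharp$ have the same moments, that is,
$$\int(\tilde e-e)\,r^{-1-\alpha-j}dr=0\qquad(j\ge0).$$
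Moreover $\tilde e$ is holomorphic in a narrow sector, and both there and on $(0,1]$
\begin{equation}\label{7.5}
|\tilde e(r)|\le C\|e^\sharp\|_{L^1}\exp(-\delta|r|^{-\kappa'}).
\end{equation}
By (G1), $\tilde e$ is of class $G^{s'}$ on $\R$. So $\D(\tilde e-e)$ is of class $G^{s'}$ near $r=0$. Its derivatives at $0$ are multiples of the integrals above, hence zero.

Fix a nonincreasing $\chi$ of class $G^{3/2}$ with $\chi=1$ for $r\le1/2$, $\chi>0$ for $r<1$ and $\chi=0$ for $r\ge1$. For $T\ge20$ define $g_k=F_k-e_k+\tilde e_k$, where
$$e_0=(1-\chi(r/T))F_0,\qquad e_k=(1-\chi(r/3))(F_k-\D^kg_0)\quad(k\ge1).$$
Each $g_k$ is of class $G^{s_1}$, flat at $r=0$, zero for $r\ge T$, and equal to $\D^kg_0$ for $r\ge3$. By \eqref{7.3}, $F_0$ has no positive zeros and $|F_0|\gtrsim\exp(-r^{-\kappa})$ on $(0,1]$. Since $\|e_0^\sharp\|_{L^1}\lesssim T^{-\alpha}$, \eqref{7.5} allows us to fix $T$ so large that $g_0\ne0$ on $(0,T)$.

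The errors $R_k=\D g_k-g_{k+1}$ are of class $G^{s_1}$ and vanish for $r\ge3$. Near $r=0$, \eqref{7.4} gives
$$R_k=-2i\sin(2\pi\alpha)\Phi_{k+1}^-+\D(\tilde e_k-e_k)-\tilde e_{k+1}.$$
Consider the quotient of formal power series
\begin{equation}\label{7.6}
\Big(\sum_kR_k\frac{x_1^{2k}}{(2k)!}\Big)\Big/\Big(\sum_kg_k\frac{x_1^{2k}}{(2k)!}\Big).
\end{equation}
Its coefficients are finite sums of terms $R_k/g_0$ times polynomials in the $g_j/g_0$. In a narrow sector, \eqref{7.2}, \eqref{7.3} and \eqref{7.5} show that $g_0/\Phi_0\to1$ as $r\to0$, that $g_j/g_0$ has polynomial growth in $1/|r|$, and that $\Phi_{k+1}^-/g_0=O(\exp(-\delta|r|^{-\kappa}))$. By (G1) and (G2), all coefficients of \eqref{7.6} are of class $G^{s_1}$ on $[0,T]$. They vanish for $r\ge3$.

\medskip
\noindent{\it Step 3. Summation.} Let $\mathcal F$ be the Fr\'echet algebra of smooth $f$ on $[0,T]$ for which all the seminorms $\sup_{j,r}N^j|f^{(j)}(r)|/j!^s$, $N\in\N$, are finite. It contains $G^{s_1}([0,T])$, and $\D$ is continuous on the subspace of functions flat at $r=T$.

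By Borel's lemma there is $v_1\in C^\infty(\R_{x_1};\mathcal F)$ with Taylor series $\sum g_kx_1^{2k}/(2k)!$. For $r\ge3$ the function $g_0$ is of class $G^{3/2}$. So there the series converges to a function $v_2$ with $Pv_2=0$. Put
$$v=\chi(r/8)v_1+(1-\chi(r/8))v_2.$$
Likewise choose $V_1\in C^\infty(\R;\mathcal F)$ which has Taylor series \eqref{7.6} and vanishes for $r\ge8$. Then
$$E=Pv-V_1v\in C^\infty(\R;\mathcal F)$$
is flat at $x_1=0$ and vanishes for $r\ge8$.

\medskip
\noindent{\it Step 4. Absorbing the flat error.} Let $h_0(x_1)$ be smooth, even, flat at $0$, and positive and nondecreasing for $x_1>0$. Define $h_{k+1}$ by $h_{k+1}''=h_k$ and $h_{k+1}(0)=h_{k+1}'(0)=0$. Then
$$h_1(x_1)\ge\frac{x_1^2}8h_0(x_1/2),\qquad0\le h_k\le\frac{x_1^{2k-2}}{(2k-2)!}h_1\quad(k\ge1).$$
Countably many functions which are $O(|x_1|^N)$ for all $N$ have, near $0$ and up to constants, a common majorant of the type of $h_0$. One obtains it by a diagonal argument followed by smoothing in $\log|x_1|$. So we can choose $h_0$ such that every seminorm of every $\partial_{x_1}^jE$ is $O(h_1^N)$ for all $N$.

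Let $\psi\ge0$ be a nonzero function of class $G^{3/2}$ supported in $9\le r\le10$. Put
$$w=\sum_{k\ge0}\D^k\psi(r)\,h_k(x_1),\qquad\mbox{so that}\qquad Pw=-\psi h_0''.$$
In a complex neighborhood of $[0,17/2]$ the functions $\D^k\psi$ are holomorphic and bounded by $C^{k+1}k!$, and $\D\psi$ is bounded away from zero. So for small $x_1$ we have there $|w|\gtrsim h_1$ and $|\partial_{x_1}^j(1/w)|\le C_jh_1^{-j-1}$. Hence $V_2=E/w$, extended by zero to $r\ge8$ and to $x_1=0$, is smooth in $x_1$ near $0$ with values in $\mathcal F$. The same is true of $V_3=-\psi h_0''/v$, since $g_0\ne0$ on $[9,10]$. We have obtained
$$Pv=V_1v+V_2w,\qquad Pw=V_3v.$$

Let $u=v+x_2w$. Then $w=\partial_{x_2}u$ and $v=u-x_2\partial_{x_2}u$, so
$$Pu=(V_2-x_2c)\,\partial_{x_2}u+cu,\qquad c=V_1+x_2V_3.$$
The coefficients belong to $\mathcal G^s([0,T]\times B)$ for a small ball $B$. The function $u$ is smooth and vanishes for $r\ge T$, that is, for $t\le0$. Its Taylor series in $x$ at $x=0$ is $\sum g_kx_1^{2k}/(2k)!$. Therefore $u$ is flat at $(T,0)$, while $u(t,0)=g_0(T-t)\ne0$ for $0<t<T$.

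For $n\ge3$ take instead $u=\Re v+x_3\Im v+x_2w$. Then $w=\partial_{x_2}u$, $\Im v=\partial_{x_3}u$ and $\Re v=u-x_2\partial_{x_2}u-x_3\partial_{x_3}u$. This gives an example with real coefficients.
\eproof

\end{document}
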